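\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\err}{\operatorname{err}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Dual surjunctivity and weakly periodic points]{Dual surjunctivity and weakly periodic points for expansive actions with topological Markov properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{expansive dynamical systems, Garden of Eden theorem, dual surjunctivity, sofic groups, topological Markov property, periodic points}
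\subjclass[2020]{37B05, 37B10, 37B40, 37B65, 37C85}

\begin{abstract}
Let a countable sofic group act expansively on a compact metrizable space. Suppose that the action has the topological Markov property, dense homoclinic classes and non-negative sofic entropy. We prove that every post-surjective endomorphism of the action is pre-injective and that every injective endomorphism is surjective. The first statement answers a question of M. Doucha, under weaker hypotheses than he proposed. The second strengthens a theorem of T. Ceccherini-Silberstein, M. Coornaert and H. Li. Both apply to all expansive algebraic actions of sofic groups with dense homoclinic group.

We also show that every non-amenable group acts freely on a minimal subshift with the uniform strong topological Markov property. This disproves a conjecture of Doucha and settles the non-amenable case of another of his questions.
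\end{abstract}

\maketitle

\section*{Introduction}
Let $G$ be a countable group and $\Lambda$ a finite set. The Garden of Eden theorem says that if $G$ is amenable, then a continuous equivariant map $\tau\colon\Lambda^G\to\Lambda^G$ is surjective exactly when it is pre-injective \cite{CMS}. Both implications fail, for suitable $\Lambda$, over every non-amenable group \cite{Ba10,Ba19}. Each of them, however, has a weak form that holds over all sofic groups. Injective maps are surjective, by Gromov and Weiss \cite{Gr,We}; this is \emph{surjunctivity}. Post-surjective maps are pre-injective, by Capobianco, Kari and Taati \cite{CKT}; this is \emph{dual surjunctivity}. Some assumption on the group is needed, since a non-surjunctive group has recently been announced \cite{OA}.

Three of these four implications have been carried over from full shifts to general expansive actions. For amenable groups, Li \cite{Li} proved that pre-injective maps are surjective under the weak specification property, and Doucha \cite{Do} proved the converse when the strong topological Markov property is added. For sofic groups, Ceccherini-Silberstein, Coornaert and Li \cite{CCL} proved surjunctivity under these two properties and non-negative sofic entropy. Doucha asked whether such actions are also dual surjunctive \cite[Section 2]{Do}; for earlier results on dual surjunctivity of expansive systems, see \cite{DG}. We prove that they are, and we weaken the hypotheses for surjunctivity at the same time. The terms are defined in Section~\ref{sec:prelim}.

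\begin{thmx}\label{thm:A}
Let a countable sofic group $G$ act continuously and expansively on a compact metrizable space $X$. Suppose that
\begin{enumerate}
\item the action has the topological Markov property,
\item every homoclinic class is dense in $X$,
\item $h_\Sigma(X,G)\geq 0$ for some sofic approximation $\Sigma$ of $G$.
\end{enumerate}
Then $(X,G)$ is dual surjunctive and surjunctive.
\end{thmx}

The strong topological Markov property implies (1), and weak specification implies (2). The weaker hypotheses let us treat every expansive action by automorphisms of a compact group with dense homoclinic group. No finite presentability is assumed, and the endomorphisms need not respect the group structure (Corollary~\ref{cor:algebraic}).

For full shifts, the proof of dual surjunctivity rests on the fact that any two finite models of the system are connected by changes at single sites. A post-surjective map lifts such changes, so it is onto at the level of models. In general the models need not be connected by local changes, and there is no apparent reason for the map to be onto. We work instead with the images $\MM\supseteq\tau\MM\supseteq\tau^2\MM\supseteq\cdots$ of the set of all models. Each of them is closed under sparse local changes. If $\tau$ is not pre-injective, each has less entropy than its predecessor by a fixed amount, which cannot go on forever.\bigskip

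Our second topic is weakly periodic points, that is, points with infinite stabilizer. Cohen \cite{Co} proved that every non-empty subshift of finite type over a finitely generated group with at least two ends has such a point. Jeandel \cite{Je} showed that a finitely presented group with unsolvable word problem has no non-empty subshift of finite type on which it acts freely. Doucha \cite{Do} extended Cohen's theorem to expansive actions with the \emph{cover strong topological Markov property}, and conjectured that this property is equivalent to the uniform strong topological Markov property of \cite{BGL}. He also asked whether every one-ended group has a free expansive action with a suitable Markov property.

\begin{thmx}\label{thm:B}
Let $G$ be a countable non-amenable group. Every subshift over $G$ is a factor of a subshift with the uniform strong topological Markov property. In particular, $G$ acts freely on a non-empty minimal subshift with this property.
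\end{thmx}

Applied to a non-abelian free group, this disproves the conjecture. It also answers the question for non-amenable groups, whatever their word problem. We do not settle it for amenable one-ended groups, and we prove nothing new about aperiodic subshifts of finite type.

\section{Preliminaries}\label{sec:prelim}
Throughout this section and the next, a countable group $G$ acts continuously on a compact metric space $(X,d)$. For $E\subseteq G$ put $d_E(x,y)=\sup_{g\in E}d(gx,gy)$. We assume that the action is \emph{expansive} and fix $\delta>0$ such that $d_G(x,y)>\delta$ whenever $x\neq y$. We write
\[\Delta(x,y)=\{g\in G: d(gx,gy)>\delta\}.\]

By compactness, for every $\varepsilon>0$ there is a finite symmetric set $D_\varepsilon\ni 1$ such that
\[d_{D_\varepsilon}(x,y)\leq\delta\ \Longrightarrow\ d(x,y)<\varepsilon\]
(see \cite[Section 1]{Do}). Hence $d(gx,gy)<\varepsilon$ for all $g\notin D_\varepsilon\Delta(x,y)$. If $\varphi\colon Y\to X$ is continuous on a closed set $Y\subseteq X$, uniform continuity gives a finite symmetric set $M\ni 1$ such that $d_M(x,y)\leq\delta$ implies $d(\varphi x,\varphi y)\leq\varepsilon$ for $x,y\in Y$. We call $M$ an \emph{$\varepsilon$-memory set} for $\varphi$.

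\begin{definition}
Two points are \emph{homoclinic}, written $x\sim y$, if $d(gx,gy)\to0$ as $g\to\infty$; equivalently, if $\Delta(x,y)$ is finite. An \emph{endomorphism} is a continuous equivariant map $\tau\colon X\to X$. It is
\begin{itemize}
\item \emph{pre-injective} if it is injective on every homoclinic class,
\item \emph{post-surjective} if for all $x\in X$ and $w\sim\tau x$ there is $y\sim x$ with $\tau y=w$.
\end{itemize}
The system is \emph{surjunctive} if every injective endomorphism is surjective, and \emph{dual surjunctive} if every post-surjective endomorphism is pre-injective.
\end{definition}

\begin{definition}[\cite{BGL}]
The action has the \emph{topological Markov property} if for every $\varepsilon>0$ there is $\gamma>0$ such that every finite $A\subseteq G$ is contained in a finite set $B$ with the following property. Whenever $d_{B\setminus A}(x,y)<\gamma$, there is $z\in X$ with $d_A(z,x)\leq\varepsilon$ and $d_{G\setminus A}(z,y)\leq\varepsilon$.

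The property is \emph{strong} if one can take $B=FA$ for a finite set $F$ depending only on $\varepsilon$.
\end{definition}

Weak specification provides, for all $x,y\in X$, every finite $K\subseteq G$ and every $\varepsilon>0$, a point that is $\varepsilon$-close to $y$ on $K$ and to $x$ outside a larger finite set. It therefore makes all homoclinic classes dense.

From now until the proof of Theorem~\ref{thm:A} is complete, we assume the topological Markov property. We fix a constant $\gamma\leq\delta/8$ corresponding to $\varepsilon=\delta/4$, and put $D=D_{\gamma/2}$. Thus
\[g\notin D\Delta(x,y)\ \Longrightarrow\ d(gx,gy)<\gamma/2\leq\delta/16.\]
A set $S\subseteq G$ is \emph{$B$-separated} if the sets $Bs$, $s\in S$, are pairwise disjoint. The next lemma allows us to glue at infinitely many places at once. It is a version of the uniform topological Markov property of \cite{BGL}; we prove the form that we need.

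\begin{lemma}\label{lem:glue}
For every finite $A\subseteq G$ there is a finite set $B\supseteq D^2A$ with the following property. Let $S\subseteq G$ be $B$-separated, and let $z$ and $y_s$, $s\in S$, be points with $\Delta(y_s,z)\cap Bs\subseteq As$. Put
\[p(g)=\begin{cases}gy_s&\text{if } g\in D^2As,\ s\in S,\\ gz&\text{if } g\notin D^2AS.\end{cases}\]
Then there is a unique $z'\in X$ with $d(gz',p(g))\leq\delta/2$ for all $g\in G$. It depends continuously on the data $(z,S,(y_s))$, and in fact $d(gz',p(g))<\gamma/2$ for all $g$.
\end{lemma}
\begin{proof}
Let $A_1=D^2A$, let $B_1\supseteq A_1$ be given by the Markov property, and put $B=D^2B_1$. The hypothesis gives
\begin{equation}\label{eq:annulus}
d(gy_s,gz)<\gamma/2\qquad\text{for } g\in DB_1s\setminus DAs.
\end{equation}

We first show that the bound $\delta/2$ improves itself. Suppose that $z'$ satisfies it, and fix $g$. Let $w=y_s$ if $g\in A_1s$, and $w=z$ if $g\notin A_1S$. For $h\in Dg$ we have either $p(h)=hw$, or $\{p(h),hw\}=\{hy_t,hz\}$ for some $t\in S$ with $h\in DB_1t\setminus DAt$. So $d(p(h),hw)<\gamma/2$ by \eqref{eq:annulus}. It follows that $d_D(gz',gw)\leq\delta$, and hence $d(gz',p(g))<\gamma/2$.

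For finite $S$ we prove existence by induction, starting from $z'=z$ for $S=\emptyset$. Suppose that $z'$ works for $S\setminus\{s\}$. By \eqref{eq:annulus} and the improved bound, $d(gz',gy_s)<\gamma$ for $g\in(B_1\setminus A_1)s$. The Markov property, applied to $sy_s$ and $sz'$, yields a point that is $\delta/4$-close to $y_s$ on $A_1s$ and $\delta/4$-close to $z'$ elsewhere. This point works for $S$, because $\delta/4+\gamma/2\leq\delta/2$. For infinite $S$ take an accumulation point along an exhaustion by finite subsets.

Uniqueness follows from expansiveness. The admissible data form a closed subset of $X\times(X\sqcup\{*\})^G$, where $*$ marks the elements outside $S$. The map to $z'$ has closed graph, so it is continuous.
\end{proof}

\begin{corollary}\label{cor:open}
Let $x\sim y$ and $x_k\to x$. Then there are a finite set $F$ and points $y_k\to y$ such that $\Delta(x_k,y_k)\subseteq F$ for all large $k$.
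\end{corollary}
\begin{proof}
Let $A=D\Delta(x,y)$ and let $B$ be given by Lemma~\ref{lem:glue}. For large $k$ we have $\Delta(y,x_k)\cap B\subseteq A$. Let $y_k$ be the point obtained for $S=\{1\}$ by gluing $y$ into $z=x_k$. Then $\Delta(x_k,y_k)\subseteq D^2A$. The same construction with $z=x$ gives $y$, so $y_k\to y$ by continuity.
\end{proof}

Compactness now makes our three qualitative notions uniform. For full shifts, part (3) below is due to \cite{CKT}.

\begin{lemma}\label{lem:uniform}
Let $\tau$ be an endomorphism.
\begin{enumerate}
\item Suppose that all homoclinic classes are dense, and let $x_0\in X$ and $r>0$. There is a finite set $A$ such that every $x\in X$ admits $y$ with $\Delta(x,y)\subseteq A$ and $d(y,x_0)\leq r$.
\item Suppose that $\tau$ is not pre-injective. There are $x_0\in X$, $r>0$ and a finite set $A$ such that every $x\in X$ admits $y$ with $\Delta(x,y)\subseteq A$, $\tau y=\tau x$ and $d(y,x_0)\geq2r$.
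\item Suppose that $\tau$ is post-surjective. For every finite set $A$ there is a finite set $A^*$ such that, whenever $\Delta(\tau x,w)\subseteq A$, there is $y$ with $\Delta(x,y)\subseteq A^*$ and $\tau y=w$.
\end{enumerate}
In each case $y$ can be chosen as a Borel function of $x$, respectively of $(x,w)$.
\end{lemma}
\begin{proof}
Let $A_k$ be finite sets increasing to $G$. We use two observations. First, $\Delta(\tau x,\tau y)\subseteq M\Delta(x,y)$ for any $\delta$-memory set $M$ for $\tau$. Second, suppose that $u_k$ and $w_k$ have the same limit and that $\Delta(u_k,t_k)\cup\Delta(w_k,t_k)\subseteq F$ for some points $t_k$ and a fixed finite set $F$. Then $u_k=w_k$ for large $k$. Indeed, these points are $\delta$-close outside $D_{\delta/2}F$ by the triangle inequality, and eventually also on $D_{\delta/2}F$.

(1) Suppose that $A_k$ fails at $x_k$. We may assume that $x_k\to x$. Choose $y\sim x$ with $d(y,x_0)<r$. The points $y_k$ of Corollary~\ref{cor:open} give a contradiction.

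(2) Choose $x_0\sim y_0$ with $\tau x_0=\tau y_0$ and $\rho=d(x_0,y_0)/2>0$. We claim that for some $k$, every $x$ with $d(x,x_0)<1/k$ admits $y$ with $\Delta(x,y)\subseteq A_k$, $\tau y=\tau x$ and $d(y,x_0)\geq\rho$. Otherwise there are counterexamples $x_k\to x_0$. Corollary~\ref{cor:open} gives $y_k\to y_0$, and the two observations give $\tau y_k=\tau x_k$ for large $k$, a contradiction. Now put $2r=\min(\rho,1/k)$, and take $y=x$ whenever $d(x,x_0)\geq2r$.

(3) Suppose that $A^*=A_k$ fails at $(x_k,w_k)$. We may assume that $(x_k,w_k)\to(x,w)$, and then $\Delta(\tau x,w)\subseteq A$. Choose $y\sim x$ with $\tau y=w$, and take $y_k\to y$ from Corollary~\ref{cor:open}. The observations, with $t_k=\tau x_k$, give $\tau y_k=w_k$ for large $k$, a contradiction.

In all three cases the conditions on $y$ define a closed relation with non-empty compact sections. The Kuratowski--Ryll-Nardzewski theorem provides a Borel selection.
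\end{proof}

We turn to soficity. A \emph{sofic approximation} $\Sigma$ is a sequence of maps $\sigma_n\colon G\to\operatorname{Sym}(V_n)$, with $V_n$ finite and $|V_n|\to\infty$, satisfying two conditions. For all $g,h\in G$, the proportion of $v\in V_n$ with $\sigma_n(gh)v=\sigma_n(g)\sigma_n(h)v$ tends to $1$. For $g\neq h$, so does the proportion with $\sigma_n(g)v\neq\sigma_n(h)v$.

The sofic entropy $h_\Sigma(X,G)$ is either $-\infty$ or non-negative \cite[Chapter 10]{KL}. It is non-negative exactly when, after passing to a subsequence, there are maps $\omega_n\colon V_n\to X$ with
\begin{equation}\label{eq:micro}
\frac1{|V_n|}\sum_{v\in V_n}d\big(\omega_n(\sigma_n(g)v),\,g\omega_n(v)\big)\longrightarrow0\qquad\text{for every }g\in G.
\end{equation}
This is all that we use about sofic entropy. The condition holds for a suitable $\Sigma$ whenever $G$ is sofic and $X$ contains a finite orbit: take the product of any sofic approximation with that orbit.

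Pass to such a subsequence and fix a non-principal ultrafilter $\UU$. From now on, limits over $n$ are taken along $\UU$, and ``most $n$'' means a set of $n$ belonging to $\UU$. Let $(V,\mu)$ be the ultraproduct of the sets $V_n$ with its Loeb probability measure (see \cite{ES}). We ignore null sets throughout. The maps $\sigma_n$ induce a free measure preserving action of $G$ on $V$. Every measurable map from $V$ to a finite set is the ultraproduct of a sequence of maps on the sets $V_n$.

A measurable set $S\subseteq V$ is \emph{$B$-separated} if the sets $gS$, $g\in B$, are pairwise disjoint. For every finite $B$, the space $V$ has a finite partition into $B$-separated sets. To see this, greedily colour the graphs on $V_n$ that join $v$ to $\sigma_n(h)v\neq v$ for $h\in B^{-1}B\setminus\{1\}$, and take the ultraproduct.

\begin{definition}
A \emph{model} is a measurable equivariant map $\omega\colon V\to X$. We write $\MM$ for the set of all models, and
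\[\Delta(\omega,\omega')=\{v\in V:d(\omega(v),\omega'(v))>\delta\}.\]
\end{definition}

The ultralimit of the maps in \eqref{eq:micro} is a model, so $\MM\neq\emptyset$. By expansiveness and equivariance, two models are equal if and only if $\Delta(\omega,\omega')$ is null.

\section{Dual surjunctivity}
In this section we prove Theorem~\ref{thm:A}. The following class of sets of models is the one that post-surjective maps preserve.

\begin{definition}
A set $\CC\subseteq\MM$ is \emph{saturated} if for every finite $A\subseteq G$ there is a finite $B\subseteq G$ with the following property. If $\omega\in\CC$, $\omega'\in\MM$ and $\Delta(\omega,\omega')\subseteq AS$ for some $B$-separated set $S\subseteq V$, then $\omega'\in\CC$.
\end{definition}

Clearly $\MM$ is saturated. The set $B$ in the definition may depend on $\CC$. It will be essential that the set $B$ in the next lemma does not.

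\begin{lemma}\label{lem:surgery}
For all finite $A,K\subseteq G$ there is a finite set $B$ with the following property. Let $\omega$ be a model, let $S\subseteq V$ be $B$-separated, and let $y\colon S\to X$ be measurable with $\Delta(y(s),\omega(s))\subseteq A$ for $s\in S$. Put $S'=\{s\in S:y(s)\neq\omega(s)\}$. Then there is a model $\omega'$ such that
\begin{enumerate}
\item[(a)] $d_K(\omega'(s),y(s))\leq\delta/16$ for $s\in S$,
\item[(b)] $d(\omega'(v),\omega(v))\leq\delta/8$ for $v\notin DAS'$,
\item[(c)] $\omega'$ belongs to every saturated set that contains $\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B$ be given by Lemma~\ref{lem:glue} for $A\cup K$, and put $\bar A=D^2(A\cup K)$. For $v\in V$, apply that lemma to $z=\omega(v)$, the $B$-separated set $\{g\in G:gv\in S\}$ and the points $y_g=g^{-1}y(gv)$. Call the resulting point $\omega'(v)$. The map $\omega'$ is measurable by the continuity statement and equivariant by uniqueness. It satisfies
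\begin{equation}\label{eq:glued}
\begin{aligned}
d(\omega'(gs),gy(s))&<\delta/16&&\text{for } g\in\bar A,\ s\in S,\\
d(\omega'(v),\omega(v))&<\delta/16&&\text{for } v\notin\bar AS.
\end{aligned}
\end{equation}
This gives (a). It also gives (b), because $d(gy(s),g\omega(s))<\delta/16$ whenever $g\notin DA$ or $s\notin S'$.

For (c), let $\CC\ni\omega$ be saturated, and let $B'$ witness this for $\bar A$. Partition $S$ into $B'$-separated sets $S_1,\dots,S_k$. Let $\omega_j$ be the model constructed as above from the restriction of $y$ to $S_1\cup\dots\cup S_j$. Then $\omega_0=\omega$ and $\omega_k=\omega'$. By \eqref{eq:glued} we have $\Delta(\omega_{j-1},\omega_j)\subseteq\bar AS_j$, so every $\omega_j$ lies in $\CC$.
\end{proof}

\begin{proposition}\label{prop:image}
If $\tau$ is a post-surjective endomorphism and $\CC$ is saturated, then $\tau\CC=\{\tau\circ\omega:\omega\in\CC\}$ is saturated.
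\end{proposition}
\begin{proof}
Fix a finite set $A$. Let $A^*$ be the set that Lemma~\ref{lem:uniform}(3) associates with $D^2A$, and let $M$ be a $\delta/2$-memory set for $\tau$. Put
\[L=MDA^*\cup DA,\qquad K=ML.\]
Choose a finite set $B$ that contains $DL$, the set given by Lemma~\ref{lem:glue} for $A$, and the set given by Lemma~\ref{lem:surgery} for $A^*$ and $K$.

Let $\omega\in\CC$, and let $\psi$ be a model with $\Delta(\tau\omega,\psi)\subseteq AS$, where $S$ is $B$-separated. For $s\in S$ we have $\Delta(\psi(s),\tau\omega(s))\cap B\subseteq A$. Use Lemma~\ref{lem:glue}, at the single place $1\in G$, to glue $\psi(s)$ into $\tau\omega(s)$. This gives a point $w(s)$, measurable in $s$, with
\[\Delta(w(s),\tau\omega(s))\subseteq D^2A,\qquad d_L(w(s),\psi(s))\leq\delta/8.\]
The last bound is immediate at $g\in D^2A$. At $g\in L\setminus D^2A$ it follows by comparing both points with $\tau\omega(s)$, since $Dg\subseteq B\setminus A$.

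By Lemma~\ref{lem:uniform}(3) there is a measurable map $y\colon S\to X$ with $\tau y(s)=w(s)$ and $\Delta(y(s),\omega(s))\subseteq A^*$. Let $\omega'\in\CC$ be given by Lemma~\ref{lem:surgery}. We check that $\tau\omega'=\psi$.

Suppose that $v=gs$ with $g\in L$ and $s\in S$. Then $Mg\subseteq K$, so (a) gives $d(\tau\omega'(v),gw(s))\leq\delta/2$. Hence $d(\tau\omega'(v),\psi(v))\leq\delta$.

Suppose that $v\notin LS$. Then $Mv$ misses $DA^*S$, so (b) gives $d(\tau\omega'(v),\tau\omega(v))\leq\delta/2$. Also $Dv$ misses $AS$, so $d(\tau\omega(v),\psi(v))<\delta/16$. Again $d(\tau\omega'(v),\psi(v))\leq\delta$.

Thus $\psi=\tau\omega'\in\tau\CC$.
\end{proof}

Next we attach an entropy to an arbitrary set of models. Fix a finite $\delta/16$-dense set $N\subseteq X$. A sequence of maps $e_n\in N^{V_n}$ has an ultraproduct $e\colon V\to N$. We call the sequence a \emph{$\rho$-name} of a model $\omega$ if $d(e(v),\omega(v))\leq\rho$ almost everywhere. Every model has a $\delta/8$-name.

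\begin{definition}
For $\CC\subseteq\MM$ put
\[\ent(\CC)=\inf\ \lim_n\frac{\log|E_n|}{|V_n|}.\]
The infimum runs over all sequences of non-empty sets $E_n\subseteq N^{V_n}$ such that every $\omega\in\CC$ has a $\delta/8$-name in $\prod_nE_n$.
\end{definition}

This quantity is monotone in $\CC$, and $0\leq\ent(\CC)\leq\log|N|$.

\begin{lemma}\label{lem:recode}
Let $Y\subseteq X$ be closed and invariant, and let $\varphi\colon Y\to X$ be continuous and equivariant. Let $\CC$ be a set of models with values in $Y$, each of which has a $\delta/2$-name in $\prod_nE_n$, where the sets $E_n$ are non-empty. Then
\[\ent(\varphi\CC)\leq\lim_n\frac{\log|E_n|}{|V_n|}.\]
In particular, $\ent(\varphi\CC)\leq\ent(\CC)$.
\end{lemma}
\begin{proof}
Let $M$ be a $\delta/16$-memory set for $\varphi$. For $a\in N^M$ choose, if possible, a point $x_a\in Y$ with $d(gx_a,a(g))\leq\delta/2$ for all $g\in M$. Let $f(a)\in N$ be $\delta/16$-close to $\varphi x_a$; if there is no such point, let $f(a)$ be arbitrary. Recode each $e_n\in E_n$ as
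\[e_n'(v)=f\big((e_n(\sigma_n(g)v))_{g\in M}\big).\]
Suppose that $(e_n)$ is a $\delta/2$-name of $\omega\in\CC$. For almost every $v$, the point $\omega(v)$ is a possible choice of $x_a$ for the pattern $a=(e(gv))_{g\in M}$. So $x_a$ exists and $d_M(x_a,\omega(v))\leq\delta$. Hence $(e_n')$ is a $\delta/8$-name of $\varphi\omega$.
\end{proof}

The next proposition says that avoiding a ball costs entropy. The counting behind it is the classical one of the Garden of Eden theorem, in which a forbidden pattern is inserted at a sparse set of places; compare \cite{We,CCL}. What we need in addition is that the cost is the same for all saturated sets.

\begin{proposition}\label{prop:gap}
Suppose that all homoclinic classes are dense, and let $x_0\in X$ and $r>0$. There is a finite set $B$ such that every $B$-separated set $S\subseteq V$ of positive measure admits $c>0$ with the following property. If $\CC$ is saturated and
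\[\CC'=\{\omega\in\CC:d(\omega(s),x_0)\geq r\text{ for almost every }s\in S\}\]
is non-empty, then $\ent(\CC')\leq\ent(\CC)-c$.
\end{proposition}
\begin{proof}
Let $A$ be given by Lemma~\ref{lem:uniform}(1) for $x_0$ and $r/4$. Put $A'=DA$ and $K=D_{r/8}$, and let $B$ be given by Lemma~\ref{lem:surgery} for $A$ and $K$. Let $S$ be $B$-separated with $\mu(S)>0$, represented by sets $S_n\subseteq V_n$.

Write $H(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)$. Since $H(\theta)/\theta\to\infty$ as $\theta\to0$, we can fix $\theta\in(0,1/2)$ such that
\[c:=\mu(S)\Big(\frac{H(\theta)}4-2\theta|A'|\log|N|\Big)>0.\]
Put $\kappa=\mu(S)H(\theta)/2$. None of these choices depends on $\CC$.\medskip

\noindent\textbf{Step 1.} Inserting and detecting the ball.

Let $\omega\in\CC'$ and let $T\subseteq S$ be measurable. For $s\in T$, let $y(s)$ be the point that Lemma~\ref{lem:uniform}(1) associates with $\omega(s)$. For $s\in S\setminus T$, let $y(s)=\omega(s)$. Lemma~\ref{lem:surgery} gives a model $\omega_T\in\CC$ with
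\begin{equation}\label{eq:planted}
\begin{aligned}
d(\omega_T(s),x_0)&\leq3r/8&&\text{for } s\in T,\\
d(\omega_T(s),x_0)&\geq7r/8&&\text{for } s\in S\setminus T,\\
d(\omega_T(v),\omega(v))&\leq\delta/8&&\text{for } v\notin A'T.
\end{aligned}
\end{equation}
For $e\in N^{V_n}$, let $T(e)$ be the set of those $s\in S_n$ for which some $x\in X$ satisfies
\[d(x,x_0)\leq r/2\qquad\text{and}\qquad d(gx,e(\sigma_n(g)s))\leq\delta/8\ \text{ for all } g\in K.\]
If $(e_n)$ is a $\delta/8$-name of $\omega_T$, then the ultraproduct of the sets $T(e_n)$ is $T$. Indeed, for $s\in T$ we can take $x=\omega_T(s)$. Conversely, any such $x$ satisfies $d(x,\omega_T(s))<r/8$ by the choice of $K$, which excludes $s\in S\setminus T$.\medskip

\noindent\textbf{Step 2.} Every model in $\CC'$ is compatible with many names.

Let $(E_n)$ be a sequence as in the definition of $\ent(\CC)$, and put
\[E_n^*=\{e\in E_n:|T(e)|\leq2\theta|S_n|\}.\]
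Write $A'T(e)=\bigcup_{g\in A'}\sigma_n(g)T(e)$. For $w,e\in N^{V_n}$ define
\[\err(w,e)=\frac{|\{v\in V_n\setminus A'T(e):d(w(v),e(v))>3\delta/8\}|}{|V_n|}.\]

\begin{claim}\label{claim:many}
Let $(w_n)$ be a $\delta/8$-name of some $\omega\in\CC'$, and let $\eta>0$. For most $n$, at least $\exp(\kappa|V_n|)$ elements $e\in E_n^*$ satisfy $\err(w_n,e)\leq\eta$.
\end{claim}

We may assume that $\eta<\theta\mu(S)$ and $H(\eta)<\kappa$. Take any sequence of sets $T_n\subseteq S_n$ of size $\lfloor\theta|S_n|\rfloor$, with ultraproduct $T$. The model $\omega_T$ has a $\delta/8$-name $(e_n)\in\prod_nE_n$. By Step 1, both $|T(e_n)\triangle T_n|/|V_n|$ and $\err(w_n,e_n)$ tend to $0$.

It follows that, for most $n$, \emph{every} $T_n\subseteq S_n$ of this size admits $e\in E_n$ with
\[|T(e)\triangle T_n|\leq\eta|V_n|\qquad\text{and}\qquad\err(w_n,e)\leq\eta,\]
since otherwise we could choose a sequence of exceptions. For most $n$ these elements $e$ lie in $E_n^*$, because $\eta<\theta\mu(S)$. There are $\exp((2\kappa+o(1))|V_n|)$ sets $T_n$, and a single $e$ serves at most $\exp(H(\eta)|V_n|)$ of them. This proves the claim.\medskip

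\noindent\textbf{Step 3.} Discarding most of the names.

Put $m_n=\lceil\exp(\kappa|V_n|)\rceil$. Since $\CC'\neq\emptyset$, the claim gives $|E_n^*|\geq m_n$ for most $n$. We consider only these $n$, as the others do not affect ultralimits. For $w\in N^{V_n}$, let $P(w)\subseteq E_n^*$ consist of $m_n$ elements for which $\err(w,\cdot)$ is smallest.

Keep each element of $E_n^*$ independently with probability $p_n=\exp(-\kappa|V_n|/2)$. The probability that we keep no element of $P(w)$ for some $w$ is at most
\[|N|^{|V_n|}\exp(-p_nm_n),\]
which tends to $0$. By Markov's inequality, we keep at most $2p_n|E_n|$ elements with probability at least $1/2$. So for most $n$ there is a set $E_n'\subseteq E_n^*$ that meets every $P(w)$ and has $|E_n'|\leq2p_n|E_n|$.

Let $E_n''$ be the set of maps in $N^{V_n}$ that agree with some $e\in E_n'$ outside $A'T(e)$. Then
\[|E_n''|\leq2p_n|E_n|\,|N|^{2\theta|A'||S_n|}.\]
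Given $\omega\in\CC'$ with $\delta/8$-name $(w_n)$, choose $e_n\in E_n'\cap P(w_n)$. By Claim~\ref{claim:many}, $\err(w_n,e_n)\to0$. Redefine $e_n$ to be equal to $w_n$ on $A'T(e_n)$. The result is a $\delta/2$-name of $\omega$ in $\prod_nE_n''$. Lemma~\ref{lem:recode}, with $\varphi$ the identity, now gives
\[\ent(\CC')\leq\lim_n\frac{\log|E_n|}{|V_n|}-\frac\kappa2+2\theta|A'|\mu(S)\log|N|=\lim_n\frac{\log|E_n|}{|V_n|}-c.\]
Taking the infimum over $(E_n)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We begin with dual surjunctivity. Suppose that $\tau$ is post-surjective but not pre-injective. Let $x_0$, $r$ and $A$ be given by Lemma~\ref{lem:uniform}(2), and let $M$ be a $\delta/2$-memory set for $\tau$. Put $K=D_r\cup M^2DA$. Choose a finite set $B$ containing both the set of Lemma~\ref{lem:surgery} for $A$ and $K$, and the set of Proposition~\ref{prop:gap} for $x_0$ and $r$. Fix a $B$-separated set $S$ of positive measure, and let $c>0$ be the corresponding constant.

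\begin{claim}\label{claim:drop}
For every non-empty saturated set $\CC$ we have $\ent(\tau\CC)\leq\ent(\CC)-c$.
\end{claim}

Let $\CC'$ be as in Proposition~\ref{prop:gap}. We show that $\tau\CC=\tau\CC'$. Given $\omega\in\CC$, Lemma~\ref{lem:uniform}(2) provides a measurable map $y\colon S\to X$ with
\[\Delta(y(s),\omega(s))\subseteq A,\qquad\tau y(s)=\tau\omega(s),\qquad d(y(s),x_0)\geq2r.\]
Let $\omega'\in\CC$ be given by Lemma~\ref{lem:surgery}. Since $D_r\subseteq K$, we have $d(\omega'(s),y(s))<r$ on $S$. Hence $\omega'\in\CC'$.

If $v=gs$ with $g\in MDA$ and $s\in S$, then $Mg\subseteq K$. So $\tau\omega'(v)$ is $\delta/2$-close to $g\tau y(s)=\tau\omega(v)$. For any other $v$, the set $Mv$ misses $DAS$, and again $\tau\omega'(v)$ is $\delta/2$-close to $\tau\omega(v)$. Therefore $\tau\omega'=\tau\omega$, as required.

In particular, $\CC'$ is non-empty. Lemma~\ref{lem:recode} and Proposition~\ref{prop:gap} give
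\[\ent(\tau\CC)=\ent(\tau\CC')\leq\ent(\CC')\leq\ent(\CC)-c,\]
which proves the claim.

By Proposition~\ref{prop:image}, all the non-empty sets $\tau^k\MM$ are saturated. Claim~\ref{claim:drop} therefore gives
\[0\leq\ent(\tau^k\MM)\leq\log|N|-kc\qquad\text{for every }k,\]
a contradiction.\medskip

For surjunctivity, suppose that $\tau$ is injective but not surjective. Then the closed set $\tau(X)$ misses an open ball, say of radius $r$ around $x_0$. Take $S$ and $c$ from Proposition~\ref{prop:gap}, and let $\MM'$ be the set defined there for $\CC=\MM$. We have $\emptyset\neq\tau\MM\subseteq\MM'$. Applying Lemma~\ref{lem:recode} to $\tau^{-1}\colon\tau(X)\to X$, we obtain
\[\ent(\MM)\leq\ent(\tau\MM)\leq\ent(\MM')\leq\ent(\MM)-c,\]
again a contradiction.
\end{proof}

We do not know whether the entropy hypothesis, which is also made in \cite{CCL}, can be removed. As noted in Section~\ref{sec:prelim}, it holds whenever there is a finite orbit.

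\subsection{Algebraic actions}
\begin{corollary}\label{cor:algebraic}
Let a countable sofic group $G$ act expansively by continuous automorphisms on a compact metrizable group $X$. Suppose that the points homoclinic to the identity are dense. Then every continuous equivariant map $X\to X$ is surjective if it is injective, and pre-injective if it is post-surjective.
\end{corollary}
\begin{proof}
The identity is a fixed point, so the entropy hypothesis holds. The homoclinic classes are the cosets of the homoclinic group, so they are dense. The topological Markov property is shown in \cite{BGL}; we recall the short argument.

Take a left-invariant metric, $\varepsilon>0$ and a finite set $A$. The compact sets $Z_B=\{u\in X:d_{B\setminus A}(u,1)\leq\varepsilon\}$ decrease to $Z_G$ as $B$ increases to $G$. So for a large finite $B$, every $u\in Z_B$ satisfies $d_A(u,u')\leq\varepsilon$ for some $u'\in Z_G$. If $d_{B\setminus A}(x,y)<\varepsilon$, apply this to $u=y^{-1}x$ and take $z=yu'$.
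\end{proof}

For full shifts over sofic groups, post-surjective endomorphisms are even invertible \cite{CKT}. This is false in the setting of Theorem~\ref{thm:A}, already for algebraic subshifts, as the following example shows. From now on $G$ acts on $\Lambda^G$ by $(gx)(h)=x(hg)$.

\begin{remark}
Consider the metabelian group
\[G=\langle a,b,t\mid ab=ba,\ tat^{-1}=a^2,\ tbt^{-1}=b^2\rangle\]
and its subgroup $\Gamma=\langle a,b\rangle\cong\mathbb Z^2$. For $\phi\in\mathbb F_2^G$ put
\[\partial\phi(g)=\big(\phi(ag)-\phi(g),\ \phi(bg)-\phi(g)\big),\qquad R\phi(g)=\phi(tg),\]
and let $X=\partial(\mathbb F_2^G)$. The kernel of $\partial$ consists of the left $\Gamma$-invariant functions. Its preimage under $R$ consists of the left $t\Gamma t^{-1}$-invariant functions, and is strictly larger. So $\tau(\partial\phi)=\partial R\phi$ defines an endomorphism of $X$ that is not injective.

Since $\mathbb Z^2$ has one end, the homoclinic group of $X$ is the image under $\partial$ of the finitely supported functions. It is dense, and $\tau$ maps it onto itself. Thus $X$ satisfies the hypotheses of Corollary~\ref{cor:algebraic}, and $\tau$ is post-surjective.
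\end{remark}

\section{Weakly periodic points}
In this section we prove Theorem~\ref{thm:B}. We recall the property involved, in which, as in \cite{BGL}, the set $A$ is finite.

\begin{definition}
An action has the \emph{uniform strong topological Markov property} if for every $\varepsilon>0$ there are $\gamma>0$ and a finite set $F\subseteq G$ with the following property. Let $A\subseteq G$ be finite, let $S\subseteq G$ be $FA$-separated, and let $y$ and $x_s$, $s\in S$, be points with $d_{(FA\setminus A)s}(x_s,y)<\gamma$. Then there is $z$ with $d_{As}(z,x_s)<\varepsilon$ for all $s\in S$ and $d_{G\setminus AS}(z,y)<\varepsilon$.
\end{definition}

We copy every symbol outwards along a paradoxical decomposition of the group, so that the boundary of a finite set determines its interior. Paradoxical decompositions were used to store symbols by Seward \cite{Se} and by Barbieri, Sablik and Salo \cite{BSS}.

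\begin{proof}[Proof of Theorem~\ref{thm:B}]
Since $G$ is not amenable, there is a two-to-one map of $G$ onto itself that moves every element by left multiplication from a fixed finite set \cite[Section 4.9]{CC}. Its square is a map $p\colon G\to G$ with $p(g)\in Kg$ for some finite set $K$, and all fibres of $p$ have exactly four elements.

Let $Z\subseteq\Lambda^G$ be a subshift and put $\Omega=\Lambda\times K\times\{1,2,3,4\}$. For $b\in\Omega^G$ write $b(g)=(\zeta(g),k(g),i(g))$. We call $k(g)g$ the \emph{parent} of $g$, and we call $g$ its \emph{child of type $i(g)$}. Let $X$ be the subshift of all pairs $(b,m)\in\Omega^G\times\Omega^G$ such that
\begin{itemize}
\item $\zeta\in Z$,
\item every element has exactly one child of each type,
\item if $h$ is a child of $g$ of type $1$ or $2$, then $m(h)=b(g)$,
\item if $h$ is a child of $g$ of type $3$ or $4$, then $m(h)=m(g)$.
\end{itemize}

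The map $(b,m)\mapsto\zeta$ sends $X$ onto $Z$. Indeed, given $\zeta\in Z$, use $p$ to define the parents, and number each fibre to define the types. To define $m(g)$, let $h$ be the first element of type $1$ or $2$ in the sequence $g,p(g),p^2(g),\dots$, and put $m(g)=b(p(h))$. If there is no such element, use a fixed symbol.

\begin{claim}\label{claim:rigid}
Let $A\subseteq G$ be finite. If $x,y\in X$ agree on $K^{-1}A\setminus A$, then they agree on $A$.
\end{claim}

In this proof, children are taken with respect to $x$. Suppose that $x$ and $y$ agree at a child $h$ of $g$. Then $h$ has the same parent and the same type in $y$. So $x$ and $y$ have the same value of $b(g)$ if this type is $1$ or $2$, and the same value of $m(g)$ if it is $3$ or $4$. Consequently, if $x$ and $y$ differ at $g$, they differ at two or more children of $g$.

Let $W=\{g\in A:x(g)\neq y(g)\}$. The children of elements of $W$ lie in $K^{-1}A$, so those at which $x$ and $y$ differ belong to $W$. Distinct elements have disjoint sets of children. Hence $|W|\geq2|W|$ and $W$ is empty, which proves the claim.

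Now let $\varepsilon>0$. Choose $\gamma$ so that points at distance less than $\gamma$ agree at $1$. Choose a finite set $F\supseteq K^{-1}\cup\{1\}$ so that points agreeing on $F$ are at distance less than $\varepsilon$. If $d_{(FA\setminus A)s}(x_s,y)<\gamma$, then Claim~\ref{claim:rigid} shows that $x_s$ and $y$ agree on all of $FAs$. Therefore $z=y$ witnesses the uniform strong topological Markov property. The same argument applies to every subshift of $X$.

Finally, every countable group acts freely on some non-empty subshift $Z$, by a theorem of Gao, Jackson and Seward \cite{GJS}. For such $Z$, any minimal subshift of $X$ is as required.
\end{proof}

Over a non-abelian free group of finite rank, the subshift just constructed has no weakly periodic point. By the second main theorem of \cite{Do}, it cannot have the cover strong topological Markov property. So the cover property is strictly stronger than the uniform one, and it cannot be replaced by the uniform one in that theorem. Theorem~\ref{thm:B} also applies to $\Gamma\times F_2$, where $\Gamma$ is finitely presented with unsolvable word problem. Jeandel's obstruction therefore disappears for the uniform strong property.

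The doubling argument in Claim~\ref{claim:rigid} has no analogue for amenable groups. It remains open whether every amenable one-ended group has a free expansive action with the strong topological Markov property.

\end{document}
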